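# The tree formula for Hawkes cumulants, one generation at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jovanović, Hertz and Rotter expressed the cumulants of a multivariate Hawkes process as sums over rooted trees. We give a short, self-contained proof for all orders. Each generation of events is a Poisson process given the earlier ones, and Poisson moments are sums over partitions. A partition of a forest is again a forest, so iteration produces the trees, and a geometric series finishes the proof. We use no generating functional, integral equation or prior moment bound.

## 1. The theorem

**The process.** Fix rates $\mu^1,\dots,\mu^d>0$ and a $d\times d$ matrix $g(t)=(g^{ij}(t))$ of nonnegative integrable functions that vanish for $t<0$. Assume that $G=\int g(t)\,dt$ has spectral radius less than $1$.

As in [3] and [5], we work with the branching definition of the Hawkes process, due to Hawkes and Oakes [2]. Immigrants of type $i$ form a Poisson process of rate $\mu^i$ on $\mathbb R$. Each event of type $j$ at time $s$ has children of type $i$ at the points of a Poisson process of rate $g^{ij}(t-s)$. All these Poisson processes are independent, and $N^i$ counts all events of type $i$. Put

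$$
\Psi_t=\sum_{r\ge1}g^{*r}(t),\qquad R_t=I\,\delta(t)+\Psi_t,\qquad \lambda=(I-G)^{-1}\mu .
$$

The entries of $R_t\,dt$ and $\Psi_t\,dt$ are finite measures. Their total masses form the matrices $\bar R=(I-G)^{-1}$ and $\bar\Psi=\bar R-I$.

**Cumulants.** Write $[n]=\{1,\dots,n\}$, and let $\Pi(B)$ be the set of partitions of a finite set $B$. The joint cumulants of $X_1,\dots,X_n$ are determined, by induction on $|B|$, by

$$
\mathbb E\prod_{a\in B}X_a=\sum_{\pi\in\Pi(B)}\ \prod_{A\in\pi}\kappa(X_a:a\in A),\qquad \emptyset\ne B\subseteq[n]. \tag{1}
$$

**Trees.** A *tree on $A$* is a finite rooted tree, with unordered children, whose leaves are labelled bijectively by $A$. Its other vertices are unlabelled and are called *nodes*. A single leaf counts as a tree. A tree is *reduced* if every node has at least two children. There are finitely many reduced trees on $A$. We write $o$ for the root and $p(v)$ for the parent of $v$.

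**Theorem** (Jovanović–Hertz–Rotter [3]). *Let $n\ge2$, let $\mathbf i=(i_1,\dots,i_n)$ be types, and let $I_1,\dots,I_n\subset\mathbb R$ be bounded Borel sets. The counts $N^{i_a}(I_a)$ have finite moments of all orders. Their joint cumulant is the integral over $I_1\times\dots\times I_n$ of*

$$
k^{\mathbf i}(t_1,\dots,t_n)=\sum_{T}\sum_{(j_v)}\lambda^{j_o}\int
\prod_{\text{nodes }v\ne o}\Psi^{j_vj_{p(v)}}_{t_v-t_{p(v)}}\ 
\prod_{a=1}^nR^{i_aj_{p(a)}}_{t_a-t_{p(a)}}\prod_{\text{nodes }v}dt_v . \tag{2}
$$

*Here $T$ runs over the reduced trees on $[n]$, and $(j_v)$ runs over the assignments of types to the nodes of $T$.*

Since $R_t$ contains a Dirac mass, (2) is a measure. Precisely, each term is a product measure in the root time $t_o$ and the lags $t_v-t_{p(v)}$ along the edges, pushed forward to $(t_1,\dots,t_n)$. Types may repeat and the sets $I_a$ may overlap.

## 2. Earlier proofs, and what is new

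The case $n=2$ is due to Hawkes [1]. Jovanović, Hertz and Rotter [3] first identify the cumulant density with the probability that the $n$ events occur and belong to one cluster. They compute this probability by listing genealogies for $n=2,3$, and then state the general rule. Ocker et al. [7] derive diagrammatic rules from a formal path integral.

The simplest derivation for all orders that I know is Privault's [5], extended to several types by Privault and Thieullen [6]. It has the following steps.

1. Derive the fixed-point equation for the generating functional of one cluster (see also [2, 4]).
2. Expand it by the Faà di Bruno formula.
3. Solve a renewal equation at each order.
4. Expand a second functional to pass from one cluster to the whole process.
5. Extend the result from one test function to joint cumulants.

The outcome is a recursion over partitions, which can be unrolled into (2). The expansions presuppose that the moments are finite. This requires a separate argument, such as Leblanc's exponential moment bound [8], which is invoked for the existence of the cumulant measures in [9].

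**What is new here is the proof.** We replace these steps, and the same-cluster lemma of [3], by one induction on the elementary identity (6) below and a geometric series. We never study the law of a cluster and never solve an equation. All terms are nonnegative, so finiteness of the moments is a conclusion. The only probabilistic formula used is the one for Poisson moments, and we include its proof.

The ingredients are classical. Møller and Torrisi [10] used the decomposition into generations at second order, and sums over genealogies are familiar from many-to-few formulas for branching processes [11]. To my knowledge, the argument below has not been given before.

## 3. The proof

All functions are measurable with values in $[0,\infty]$, and $0\cdot\infty=0$. Sums, integrals and conditional expectations may therefore be interchanged freely. We write $\nu(h)=\int h\,d\nu$.

### Notation

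Events are points of $E=\mathbb R\times\{1,\dots,d\}$. Regard the immigrants as the children of one extra point $\partial$. Let $\Gamma h(x)$ be the expected sum of $h$ over the children of $x$:

$$
\Gamma h(s,j)=\sum_i\int h(t,i)\,g^{ij}(t-s)\,dt,\qquad
\Gamma h(\partial)=\sum_i\mu^i\int h(t,i)\,dt .
$$

Let $Z_0=\delta_\partial$, let $Z_{m+1}$ be the point process of children of the points of $Z_m$, and let $\mathcal F_m=\sigma(Z_0,\dots,Z_m)$. A superposition of independent Poisson processes is Poisson. Hence

$$
\text{given }\mathcal F_m,\ Z_{m+1}\text{ is Poisson with intensity measure }h\mapsto Z_m(\Gamma h). \tag{3}
$$

Put $R=\sum_{r\ge0}\Gamma^r$ and $\Psi=R\Gamma=\Gamma R$. On $E$, these operators act like $\Gamma$ with $g(t)$ replaced by $R_t$ and $\Psi_t$. Since $\lambda=\bar R\mu$, we also have $\Psi h(\partial)=\sum_i\lambda^i\int h(t,i)\,dt$.

Let $f_a$ be the indicator of $I_a\times\{i_a\}$, so that $f_a(\partial)=0$ and

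$$
X_a:=N^{i_a}(I_a)=\sum_{m\ge0}Z_m(f_a).
$$

We identify any tree $T$ other than a single leaf with the set of subtrees hanging from its root. Define two weights recursively, starting from the leaves $a$:

$$
u_a=f_a,\quad u_T=\Gamma\Big(\prod_{S\in T}u_S\Big);\qquad\qquad
U_a=Rf_a,\quad U_T=\Psi\Big(\prod_{S\in T}U_S\Big). \tag{4}
$$

Integrating the $T$-term of (2) over $I_1\times\dots\times I_n$, from the leaves to the root, gives exactly $U_T(\partial)$. So we must show that $\kappa(X_1,\dots,X_n)$ is the sum of $U_T(\partial)$ over the reduced trees on $[n]$.

### Step 1. Poisson moments

Let $Z$ be a Poisson process whose intensity $\nu$ is a countable sum of finite measures. For any finite family of functions $(h_b)_{b\in B}$,

$$
\mathbb E\prod_{b\in B}Z(h_b)=\sum_{\pi\in\Pi(B)}\ \prod_{A\in\pi}\nu\Big(\prod_{b\in A}h_b\Big). \tag{5}
$$

Indeed, if $\nu$ has mass $c\in(0,\infty)$, then $Z$ consists of a Poisson$(c)$ number $M$ of independent points with law $\nu/c$. Multiply out the left side, and sort the terms by the partition $\pi$ that records which factors use the same point. If $\pi$ has $r$ blocks, there are $M(M-1)\cdots(M-r+1)$ such terms, and this number has mean $c^r$. Given $M$, each term has mean $c^{-r}\prod_{A\in\pi}\nu(\prod_{b\in A}h_b)$. This proves (5) for finite $\nu$. The general case follows by superposition and monotone convergence.

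### Step 2. Iterated partitions are forests

A *forest on $B$* is a set of trees, not necessarily reduced, whose label sets partition $B$. The *depth* of a leaf is its distance from the root of its tree.

A partition of a forest $F$ is again a forest: each block is a set of trees, which we have identified with the tree that joins them under a new root. This raises every depth by one. Conversely, a forest whose depths are all positive is a partition of exactly one forest, obtained by deleting its roots.

Write $Z_m[F]=\prod_{T\in F}Z_m(u_T)$. By (3) and (4), formula (5) for the family $(u_T)_{T\in F}$ reads

$$
\mathbb E\big(Z_{m+1}[F]\,\big|\,\mathcal F_m\big)=\sum_{F'\in\Pi(F)}Z_m[F'] . \tag{6}
$$

For $B\subseteq[n]$ and nonnegative integers $\ell=(\ell_a)_{a\in B}$, let $\mathrm{For}(\ell)$ be the set of forests on $B$ in which each leaf $a$ has depth $\ell_a$. We claim that, for every $m\ge0$,

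$$
\mathbb E\Big(\prod_{a\in B}Z_{m+\ell_a}(f_a)\,\Big|\,\mathcal F_m\Big)=\sum_{F\in\mathrm{For}(\ell)}Z_m[F]. \tag{7}
$$

We use induction on $\sum_{a\in B}(\ell_a+1)$. For $B=\emptyset$ both sides equal $1$. Otherwise there are two cases.

* Some $\ell_a$ is $0$. The factor $Z_m(f_a)$ comes out of the left side because it is $\mathcal F_m$-measurable. It comes out of the right side because the leaf $a$ is a tree by itself in every $F$. What remains is (7) for $B\setminus\{a\}$.
* Every $\ell_a$ is positive. Take (7) for $m+1$ and the depths $\ell_a-1$, condition on $\mathcal F_m$, and apply (6). Each forest in $\mathrm{For}(\ell)$ appears exactly once.

This proves (7). Now set $m=0$ and sum over all $\ell$. Since $Z_0=\delta_\partial$, and a forest on $B$ is a partition of $B$ with a tree on each block, we get

$$
\mathbb E\prod_{a\in B}X_a=\sum_{\pi\in\Pi(B)}\ \prod_{A\in\pi}K(A),
\qquad\text{where }K(A)=\sum_{T\text{ tree on }A}u_T(\partial). \tag{8}
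$$

### Step 3. The geometric series

Every tree on $A$ arises in exactly one way from a reduced tree on $A$ by inserting a chain of $r_v\ge0$ one-child nodes directly above each vertex $v$, including the leaves and the root. Such a chain applies $\Gamma^{r_v}$ to the weight at $v$, so summing over $r_v$ applies $R$. As $R\Gamma=\Psi$, this turns the first recursion in (4) into the second. Hence

$$
K(A)=\sum_{T\text{ reduced tree on }A}U_T(\partial). \tag{9}
$$

This sum is finite. Indeed, the class of bounded integrable functions on $E$ contains the $f_a$ and is closed under products. It is also closed under $R$ and $\Psi$, which are convolutions with finite measures. Finally, $\Psi h(\partial)<\infty$ for every $h$ in the class.

By (8), all moments are therefore finite, since $n$ is arbitrary and the pairs $(i_a,I_a)$ may repeat. Comparing (8) with (1) gives $\kappa(X_a:a\in A)=K(A)$. Formula (9) with $A=[n]$ is the theorem. $\blacksquare$

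## 4. Integrated cumulants

The second result of [3] concerns cumulants integrated over time. By stationarity, the integral of (2) over all $n$ variables is infinite unless it is zero. This is the factor $\delta(\omega_1+\dots+\omega_n)$ that is dropped in Appendix B of [3]. The formulas given there are for the integral per unit time, and they follow directly from (2).

**Corollary.** *With the sums as in (2),*

$$
k^{\mathbf i}\big([0,1]\times\mathbb R^{n-1}\big)
=\lim_{L\to\infty}\frac{k^{\mathbf i}([0,L]^n)}{L}
=\sum_T\sum_{(j_v)}\lambda^{j_o}\prod_{\text{nodes }v\ne o}\bar\Psi_{j_vj_{p(v)}}\prod_{a=1}^n\bar R_{i_aj_{p(a)}} . \tag{10}
$$

*Proof.* In each term of (2), fix the lags and integrate first over $t_o$. The condition $t_1\in[0,1]$ confines $t_o$ to an interval of length $1$. Integration over the lags then gives the product of the total masses.

The condition that all $t_a$ lie in $[0,L]$ confines $t_o$ to an interval of length $(L-D)_+$, where $D=\max_at_a-\min_at_a$ depends only on the lags. Since $(L-D)_+/L\uparrow1$, monotone convergence gives the same value for the limit. $\blacksquare$

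Now substitute $\bar R=\sum_{r\ge0}G^r$ and $\bar\Psi=\sum_{r\ge1}G^r$ in (10). Each edge of $T$ becomes a walk in the directed graph with weight matrix $G$. Each resulting tree of walks has weight $\lambda^{j_o}$ times the product of its edge weights. This is the expansion in "topological motifs" of [3].

## 5. Remarks

**Low orders.** Write $\lambda(h)=\Psi h(\partial)$. There is one reduced tree on two labels, and it gives Hawkes's covariance $\lambda(Rf_1\cdot Rf_2)$. There are four on three labels. They give $\lambda(Rf_1\cdot Rf_2\cdot Rf_3)$ and three terms of the form $\lambda\big(Rf_1\cdot\Psi(Rf_2\cdot Rf_3)\big)$, as in [3].

**Generality.** The derivation of (8) and (9) used only (3). These identities thus hold in $[0,\infty]$ for arbitrary nonnegative test functions and for any process satisfying (3). This covers marked and spatial Hawkes processes, time-dependent rates, and processes started at time $0$. The numbers $K(A)$ are the cumulants whenever they are all finite.

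**Privault's recursion.** Starting from $Z_0=\delta_x$ with $x\in E$, the same proof shows that the cumulants of the cluster of $x$ are $c_A(x)=\sum_TU_T(x)$, summed over the reduced trees on $A$. Sorting these trees by the label sets of the subtrees at the root gives

$$
c_{\{a\}}=Rf_a,\qquad c_A=\Psi\Big(\sum_{\pi\in\Pi(A),\,|\pi|\ge2}\ \prod_{B\in\pi}c_B\Big)\quad(|A|\ge2).
$$

This is the recursion of [5, 6].
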